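\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Ot}{\widetilde O}

\begin{document}

\title{Quantum Finite Volume Method with Classical Input and Output\\ beyond the Condition Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Implicit finite volume methods in computational fluid dynamics solve a sparse linear system at every time step. With quantum random access memory, such a step can be performed with classical input and output, at $\ell_\infty$ precision $\epsilon$, in time $\Ot(\kappa/\epsilon^2)$. However, at a fixed time step the condition number $\kappa$ grows polynomially with the number of cells, and so does the cost. Here we give a solver for the same task and the same memory model that runs in time $\Ot(\mu/\epsilon^2)$, where $\mu\le\kappa$ is a multilevel condition number. We prove that $\mu$ is at most logarithmic in the number of cells for the Rusanov scheme on unstructured meshes, for flows near a Lipschitz field and time steps up to a mesh-independent constant. The cost is then $\Ot(1/\epsilon^2)$, which matches the size of the output. For arbitrary Jacobians, a second algorithm replaces $\kappa$ by the row norms of the inverse. Its query complexity is optimal, up to logarithms, for every singular value profile.
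\end{abstract}

\maketitle

\section{Introduction}

Computational fluid dynamics (CFD) computes flows by solving their governing equations on a mesh. In an implicit finite volume method (FVM) with $N$ cells, each time step is a sparse linear system $Ax=b$ for the update $x$ of the flow field. These systems account for most of the computing time.

Quantum linear solvers (QLS) prepare a state proportional to $x$ in time polylogarithmic in $N$ and nearly linear in the condition number $\kappa$~\cite{HHL,CKS}. A flow solver also needs $x$ in classical form, to build the next system. Chen \emph{et al.}~\cite{Chen} provided this interface in their quantum finite volume method (QFVM). They keep the flow in quantum random access memory (QRAM) and obtain a sparse update by $\ell_\infty$ tomography~\cite{KLP}. At fixed sparsity and precision $\epsilon$, one step costs $\Ot(\kappa/\epsilon^2)$. However, $\kappa$ depends on the mesh. In $d$ dimensions and at a fixed physical time step it is at least of order $N^{1/d}$ (Sec.~\ref{sec:sym}), so this cost is not polylogarithmic in $N$.

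Both factors in this bound have since been optimized. Linear dependence on $\kappa$ is optimal for a QLS~\cite{Costa,BHK}. Tomography of an $n$-dimensional state needs $\widetilde\Theta(\min\{\epsilon^{-2},\sqrt n/\epsilon\})$ preparations~\cite{ACGN}, and iterative refinement makes high precision cheaper~\cite{Harkness}. Recent solvers replace $\kappa$ by an effective condition number when $x$ has little weight on small singular values~\cite{JLi,DLS}, but smooth updates have most of their weight there. Multilevel methods give mesh-independent costs for single observables of symmetric elliptic problems~\cite{DP,XLi}. They do not cover the nonsymmetric Jacobians of CFD, or the recovery of an update whose location is unknown.

This paper shows that the two factors need not be multiplied. We never prepare the state $|x\rangle$. Instead we split $x$ into spectral scales and measure each in a multilevel basis. A scale that is more expensive to prepare then needs proportionally fewer samples. The time of one step is
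\begin{equation}\label{eq:main}
 O\!\left(\frac{\mu}{\epsilon^2}\,\mathrm{polylog}\frac{N\mu}{\epsilon}\right),
\end{equation}
where $\mu\le\kappa$ for every matrix (Theorem~\ref{thm:main}). For the Rusanov scheme, flows near a Lipschitz field, and time steps below a mesh-independent constant, we prove $\mu=O(\log N)$ (Theorem~\ref{thm:fv}). This saves a factor $N^{1/d}$, up to logarithms, and reaches the size of the output.

For Jacobians without useful dissipation we give a second algorithm (Theorem~\ref{thm:rows}). Let $\sigma_1\le\dots\le\sigma_n$ be the singular values of $A$, and let $k=\lceil\epsilon^{-2}\rceil$. The algorithm makes at most
\begin{equation}\label{eq:second}
 \Ot(S_k/\epsilon),\qquad S_k^2=\sum_{i\le\min\{k,n\}}\sigma_i^{-2},
\end{equation}
queries, and we prove a matching lower bound for every spectrum (Theorem~\ref{thm:lower}). The product of the optimal QLS and tomography bounds is the special case in which all these singular values equal $1/\kappa$.

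Several ingredients are borrowed. The sum tree and the sparse update loop come from Ref.~\cite{Chen}, and the rank-one preconditioner from Low and Su~\cite{LowSu}. Giving fewer samples to the expensive terms of a telescoping sum is the principle of multilevel Monte Carlo~\cite{Giles}. The closest quantum use of this principle is by X.~Li~\cite{XLi}, who telescopes over Galerkin meshes. We telescope over shifts of one matrix and need no coarse operators. The parameter $\mu$ is a finite-dimensional relative of Kato's smoothness constant~\cite{Kato}.

\section{Preliminaries}

\subsection{Discretization and Linearization}

Consider $q$ conservation laws $\partial_tU+\nabla\cdot f(U)=0$ in dimension $d\ge2$. The mesh has width $h$ and $N$ polyhedral cells $\Omega_i$, each with a bounded number of faces. Put $V_i=|\Omega_i|/h^d$. A face $e$ of $\Omega_i$ has outward unit normal $n_e$ and scaled area $a_e=|e|/h^{d-1}$. The Rusanov residual is
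\begin{equation}\label{eq:res}
 R_i=\sum_{e\subset\partial\Omega_i}\frac{a_e}{2}\Big[\big(f(U_i)+f(U_e)\big)\cdot n_e+\nu_e(U_i-U_e)\Big].
\end{equation}
Here $\nu_e$ is a wave speed, and $U_e$ is the state across the face. It is the neighboring state at an interior face, a fixed state at the far field, and the mirror image $P_eU_i$ at a slip wall. Let $\mathcal J$ be the Jacobian of $R$ with $\nu_e$ frozen. The linearized implicit Euler step is
\begin{equation}\label{eq:step}
 (\tau V+\mathcal J)\,\Delta U=-R,\qquad \tau=h/\Delta t .
\end{equation}
We take $\tau=O(1)$. The value $\tau=0$ gives a steady-state iteration.

After scaling, we write the step as $Ax=b$ with $n=qN$ unknowns and $b\ne0$. We assume $\|A\|\le1$ and put $\kappa=\|A^{-1}\|$. Unmarked norms are Euclidean or spectral. The scheme~(\ref{eq:res}) is used only in Sec.~\ref{sec:sym}; elsewhere $A$ is any real, sparse, invertible matrix. We treat $d$, $q$ and the sparsity as fixed, and $C$ denotes constants independent of the mesh.

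\subsection{Quantum Algorithm with Classical Input and Output}\label{sec:tools}

The task is that of Ref.~\cite{Chen}. An \emph{$\epsilon$-readout} is a classical vector $\tilde x$, given as a list of $\Ot(\epsilon^{-2})$ nonzero entries, such that
\begin{equation}
 \|\tilde x-x\|_\infty\le\epsilon\|x\|.
\end{equation}
Our algorithms succeed with high probability. The symbol $\Ot$ hides polylogarithmic factors in $N$, $1/\epsilon$, the displayed parameters and the inverse failure probability. Implementing circuits to inverse polynomial error costs only such factors, so we treat them as exact.

A unitary \emph{block-encodes} $M$ if $M$ is its block with all ancillas in the zero state. We say that $M$ is \emph{accessible} if $M/C$ is block-encoded. A circuit \emph{encodes} a vector $v$ if the zero-ancilla part of its output is $\sum_iv_i|i\rangle$. A \emph{call} is a controlled use of the block encoding of $A$, of the preparation of $b/\|b\|$, or of an inverse of these.

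We use three known tools. First, sums, products, transposes and block matrices of a bounded number of accessible matrices are accessible. If $M$ is block-encoded and $\|M^{-1}\|\le\chi$ with $\chi\ge2$, then $\Ot(\chi)$ uses of it block-encode $M^{-1}/(2\chi)$~\cite[Theorem 41]{GSLW}. Second, the inner product of two encoded real vectors can be estimated within $\eta$ from $\Ot(1+1/\eta)$ uses of their circuits~\cite{BHMT}.

The third tool is gradient estimation~\cite{Jordan,GAW,ACGN}. Let $g\in[-1,1]^m$, and let $w$ be uniform on a centered product grid in $[-\frac12,\frac12]^m$ with $\Theta(1/\eta)$ points per axis. Suppose that a circuit controlled on $w$ estimates $g\cdot w$ within $\eta/C$, with probability $1-1/C$ over $w$ and the outcome, for a sufficiently large absolute constant $C$. Then $\Ot(1)$ uses of the circuit and its inverse, and $\Ot(m)$ other gates, give every entry of $g$ within $\eta$.

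\subsection{Quantum Random Access Memory}

We adopt the memory model of Ref.~\cite{Chen}. The QRAM~\cite{GLM} holds classical words. A word can be written classically, or read at a superposition of addresses, in time $\Ot(1)$.

The entries of $A$ are computed from a bounded number of words, so we may scale $A$ to be block-encoded in time $\Ot(1)$. The vector $b$ is stored with a binary tree of partial sums of $b_i^2$. This tree gives $\|b\|$, prepares $b/\|b\|$, and supports the change of one entry, each in time $\Ot(1)$~\cite{KP,Chen}. A call therefore takes time $\Ot(1)$.

\section{Quantum Finite Volume Method}\label{sec:alg}

We first define the multilevel quantities that are measured. Let $\Gamma$ be a disjoint union of at most $C_0$ boxes $\{1,\dots,2^L\}^d$. A \emph{chart} is a map $\pi$ from $\Gamma$ onto the cells that is at most $C_0$-to-one, where $C_0$ is a constant. Every mesh has a chart, with $L=O(\log N)$, and we regard it as part of the geometric input.

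For a field $v$ on the cells, let $\bar v_Q$ be the mean of $v\circ\pi$ over a dyadic cube $Q\subset\Gamma$. Let $\hat Q$ be the parent of $Q$, with $\bar v_{\hat Q}=0$ if $Q$ is a whole box. For each of the $q$ variables define
\begin{equation}
 (Wv)_Q=(\bar v_Q-\bar v_{\hat Q})/\alpha,\qquad \alpha=\sqrt{2C_0}.
\end{equation}
Summing over the $L+1$ cubes that contain a point $p$ gives
\begin{equation}\label{eq:recon}
 v_{\pi(p)}=\alpha\sum_{Q\ni p}(Wv)_Q .
\end{equation}
Section~\ref{sec:init} shows that $W$ can be block-encoded, so $\|W\|\le1$. The \emph{multilevel condition number} is
\begin{equation}\label{eq:mu}
 \mu(A)=\max_{v\neq0}\frac{\|Wv\|^2}{\|v\|\,\|Av\|}.
\end{equation}
Since $\|v\|\le\kappa\|Av\|$, we always have $\mu(A)\le\kappa$. The number $\mu(A)$ is much smaller than $\kappa$ when the vectors that $A$ nearly annihilates are smooth.

\begin{theorem}\label{thm:main}
Given a number $\mu\ge\max\{1,\mu(A)\}$, an $\epsilon$-readout can be computed, and the memory updated for the next step, in time $\Ot(\mu/\epsilon^2)$. No bound on $\kappa$ or $\|x\|$ is required.
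\end{theorem}

The algorithm uses the shifted matrices
\begin{equation}
 K_\lambda=\begin{pmatrix}\lambda I&A^T\\-A&\lambda I\end{pmatrix},\quad
 c=\begin{pmatrix}0\\-b\end{pmatrix},\quad
 y_*=\begin{pmatrix}x\\0\end{pmatrix}.
\end{equation}
We have $K_0y_*=c$. Because $K_0$ is skew-symmetric,
\begin{equation}\label{eq:pyth}
 \|K_\lambda v\|^2=\|K_0v\|^2+\lambda^2\|v\|^2 .
\end{equation}
Hence $\|K_\lambda^{-1}\|\le1/\lambda$. Diagonalizing $K_0$ also shows that $\|K_\lambda^{-1}v\|=\|K_\lambda^{-T}v\|$, and that this norm does not increase with $\lambda\ge0$.

For $j\ge0$ put $\lambda_j=2^{-j}$ and $y_j=K_{\lambda_j}^{-1}c$, and set $y_{-1}=c$. The resolvent identity gives $y_j-y_{j-1}=\lambda_jK_{\lambda_j}^{-1}y_{j-1}$ for $j\ge1$. Therefore, for every $J\ge0$,
\begin{equation}\label{eq:ladder}
 y_J=\sum_{j=0}^J\lambda_jK_{\lambda_j}^{-1}y_{j-1},\quad
 y_*-y_J=\lambda_JK_{\lambda_J}^{-1}y_*,
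\end{equation}
and
\begin{equation}\label{eq:mono}
 \|c\|/\sqrt2\le\|y_0\|\le\dots\le\|y_J\|\le\|x\| .
\end{equation}

Let $x_J$ be the upper half of $y_J$, and let $\hat W=(W\ \ 0)$. Define
\begin{equation}
 \theta_j=\min\{1,\sqrt{\mu\lambda_j}\},\qquad
 G_j=\frac{\lambda_j}{\theta_j}\hat WK_{\lambda_j}^{-1}.
\end{equation}
Then Eq.~(\ref{eq:ladder}) becomes
\begin{equation}\label{eq:split}
 Wx_J=\sum_{j=0}^J\theta_jG_jy_{j-1},\quad W(x-x_J)=\theta_JG_Jy_* .
\end{equation}

Choose $\eta=\epsilon/[32\alpha(L+1)]$ and $J=\lceil\log_2(\mu/\eta^2)\rceil$, so that $\theta_J\le\eta$. One time step has three stages.
\begin{enumerate}
\item Find $\rho$ with $\|y_J\|\le\rho\le4\|y_J\|$.
\item For $j=0,\dots,J$, estimate $G_jy_{j-1}$ in $\ell_\infty$ within $\eta\rho/[(J+1)\theta_j]$. Add the estimates with weights $\theta_j$ to obtain a sparse vector $\tilde z$ with $\|\tilde z-Wx_J\|_\infty\le\eta\rho$.
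\item Convert $\tilde z$ to cell values by Eq.~(\ref{eq:recon}). Keep the values above $\epsilon\rho/16$ in modulus, and update the memory.
\end{enumerate}
At level $j$, one sample will cost $\Ot(1/\lambda_j)$ and $\Ot(\mu\lambda_j/\epsilon^2)$ samples will suffice, so the shift cancels. Solving only the last system and sampling it directly would cost $\Ot(\mu/\epsilon^4)$.

\section{Quantum Memory Layout and Subroutines}

The QRAM holds the mesh, the flow field and the sum tree of $b$. We add tables of $\pi$ and its preimages, and a scratch tree that is initially zero. This layout supports the following operations:
\begin{itemize}
\item block-encoding $W$ in time $\Ot(1)$;
\item encoding $y_{j-1}/(4\rho)$ in time $\Ot(1/\lambda_j)$;
\item block-encoding $G_j/C$ in time $\Ot(1/\lambda_j)$;
\item sampling an encoded vector, including its signs, and writing a sparse update.
\end{itemize}
We treat them in turn.

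\subsection{Initialization and the multilevel map}\label{sec:init}

The tables and trees have size $O(N)$ and are filled classically once. Using the tables, we map a cell label to its preimages, with amplitude $C_0^{-1/2}$ each, and erase the label by querying $\pi$. This block-encodes $v\mapsto(v\circ\pi)/\sqrt{C_0}$.

Next apply Hadamard gates to the lowest $j$ bits of each coordinate and treat those bits as ancillas. The result is $2^{jd/2}$ times the means over the cubes of side $2^j$. Subtracting the parent mean, for $j<L$, is an orthogonal projection on the next $d$ bits. We control these operations on a level register with amplitudes $2^{-jd/2}/\sqrt2$, whose squares sum to less than one. The whole circuit block-encodes $W$.

\subsection{Preparation of the shifted solutions}

Tomography needs a vector with known scale and sign. The block preconditioning of Ref.~\cite{LowSu} provides one, and we include the argument.

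\begin{lemma}\label{lem:solve}
Let $M$ be accessible, with $\|M^{-1}\|\le\chi$. Let $c\neq0$ be a real vector with known norm and a preparation circuit for $\hat c=c/\|c\|$. Given $\rho\ge\|M^{-1}c\|$, one can encode $M^{-1}c/(4\rho)$ with $\Ot(\chi)$ uses of the two circuits.
\end{lemma}

\begin{proof}
Divide $M$ and $c$ by a constant, and multiply $\chi$ by it, so that $M$ itself is block-encoded. Put $t=\min\{1,\rho/(\chi\|c\|)\}$ and $Y=I-(1-t)\hat c\hat c^T$. The matrix $Y$ is a convex combination of $I$ and a reflection, so it can be block-encoded. We have
\[
 (YM)^{-1}=M^{-1}+(t^{-1}-1)M^{-1}\hat c\hat c^T .
\]
If $t<1$, then $\|M^{-1}\hat c\|/t\le\chi$. In all cases, therefore, $\|(YM)^{-1}\|\le2\chi$. Applying the block encoding of $(YM)^{-1}/(4\chi)$ to $\hat c$ encodes $M^{-1}c/(4\chi t\|c\|)$. Since $\chi t\|c\|\le\rho$, an ancilla rotation reduces this to the stated vector.
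\end{proof}

Stage 1 starts from $\rho=\|c\|/\lambda_J\ge\|y_J\|$. Encode $y_J/(4\rho)$ and measure the ancillas $\Ot(1)$ times to estimate $\|y_J\|/\rho$ within $1/8$. If the estimate is at most $3/8$, halve $\rho$ and repeat; otherwise stop. This preserves $\rho\ge\|y_J\|$ and stops with $\rho\le4\|y_J\|$.

By Eq.~(\ref{eq:mono}) there are $O(J+1)$ rounds, so the stage costs $\Ot(1/\lambda_J)$. Lemma~\ref{lem:solve} then encodes $y_{j-1}/(4\rho)$ at cost $\Ot(1/\lambda_j)$ for $1\le j\le J$. The vector $y_{-1}/(4\rho)$ is prepared directly.

\subsection{Amplified readout}

Multiplying block encodings of $\hat W$ and $\lambda_jK_{\lambda_j}^{-1}$ would give $\theta_jG_j$. Amplitude amplification would then cost another factor $1/\theta_j$. We avoid this factor by placing the readout inside the linear system.

\begin{lemma}\label{lem:amp}
We have $\|G_j\|\le1$, and $G_j/C$ can be block-encoded in time $\Ot(1/\lambda_j)$.
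\end{lemma}

\begin{proof}
Write $\lambda=\lambda_j$ and $v=(v_1,v_2)$. By Eqs.~(\ref{eq:mu}) and (\ref{eq:pyth}),
\begin{align*}
 \|\hat Wv\|^2&\le\mu\|v_1\|\|Av_1\|\\
 &\le\frac{\mu}{2\lambda}\big(\lambda^2\|v_1\|^2+\|Av_1\|^2\big)
 \le\frac{\mu}{2\lambda}\|K_\lambda v\|^2 .
\end{align*}
Thus $\|\lambda\hat WK_\lambda^{-1}\|\le\sqrt{\mu\lambda}$. This norm is also at most one, so $\|G_j\|\le1$. Now consider
\[
 \begin{pmatrix}K_\lambda&0\\-\hat W&\theta_jI\end{pmatrix}^{-1}
 =\begin{pmatrix}K_\lambda^{-1}&0\\G_j/\lambda&\theta_j^{-1}I\end{pmatrix}.
\]
The matrix being inverted is accessible. Since $\theta_j\ge\lambda$, its inverse has norm at most $3/\lambda$. We can therefore block-encode $\lambda/C$ times the inverse in time $\Ot(1/\lambda)$. The lower left block is $G_j/C$.
\end{proof}

\subsection{Sampling and updating the QRAM}\label{sec:update}

The next lemma is a version of known $\ell_\infty$ tomography~\cite{KLP,ACGN} for subnormalized vectors.

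\begin{lemma}\label{lem:tomo}
Suppose that a circuit encodes a real vector $v$ of dimension $O(N)$, and let $0<t\le1$. With $\Ot(t^{-2})$ controlled uses of the circuit and $\Ot(t^{-2})$ further time, one obtains a list of $\Ot(t^{-2})$ entries that approximates $v$ within $t$ in $\ell_\infty$.
\end{lemma}

\begin{proof}
Measure $m$ times, and let $a_i$ be the square root of the frequency of outcome $i$ with zero ancillas. Relative entropy dominates squared Hellinger distance, so the Chernoff bound gives
\[
 \Pr\big[\,|a_i-|v_i||>t/8\,\big]\le2e^{-mt^2/64}.
\]
With $m=\Ot(t^{-2})$, these deviations are at most $t/8$ for all $i$.

The vector $a$ is $m$-sparse and $\|a\|\le1$. Load it into the scratch tree and encode $(v+a)/2$. Measuring in the same way gives $a_i'$ within $t/8$ of $|v_i+a_i|/2$. Since $v_i+a_i\ge-t/8$, the modulus $|v_i+a_i|$ differs from $v_i+a_i$ by at most $t/4$. Hence $2a'-a$ is within $t/2$ of $v$. Finally, erase the scratch entries.
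\end{proof}

For stage 3, put $u_p=\alpha\sum_{Q\ni p}\tilde z_Q$, treating each variable separately. Equation~(\ref{eq:recon}) gives
\begin{equation}\label{eq:uerr}
 |u_p-(x_J)_{\pi(p)}|\le\epsilon\rho/32 .
\end{equation}
Descend from the whole boxes, subdividing a cube only if it strictly contains a cube listed in $\tilde z$. This visits $\Ot(1)$ cubes per entry of $\tilde z$, and $u$ is constant on each terminal cube.

For every terminal cube on which $|u|>\epsilon\rho/16$, enumerate its points and set $\tilde x_{\pi(p)}=u_p$, resolving repeated cells arbitrarily. All other entries of $\tilde x$ are zero. Every enumerated point has $|(x_J)_{\pi(p)}|>\epsilon\rho/32$. Since $\|x_J\|\le\rho$, there are only $O(\epsilon^{-2})$ such points.

Changing one cell changes a bounded number of residuals, and each of these changes one path in the sum tree. The memory update thus takes time $\Ot(\epsilon^{-2})$.

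\section{Implementation of the Symmetrizer}\label{sec:sym}

We now bound $\mu(A)$ for the scheme~(\ref{eq:res}). The idea is that numerical dissipation controls the jumps of a field, and the jumps control $W$.

Call a chart \emph{regular} if adjacent points of $\Gamma$ map to cells joined by a path through at most $C_0$ faces. Quasi-uniform, shape-regular meshes of a fixed bounded Lipschitz domain have regular charts. To see this, cover the closed domain by finitely many bi-Lipschitz images of a cube. In each cube take the midpoints of a dyadic grid whose spacing is a small multiple of $h$. Send each point to a cell containing its image. A cell has diameter $O(h)$ and contains a ball of radius $h/C$, so it receives between one and $O(1)$ points. Images of adjacent points are joined inside the domain by a curve of length $O(h)$. This curve meets $O(1)$ cells and can be perturbed to cross only faces.

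Let $\mathcal E(v)=\sum_{i\sim j}|v_i-v_j|^2$, summed over interior faces.

\begin{lemma}\label{lem:poin}
For a regular chart,
\[
 \|Wv\|^2\le C\log N\,\big(\mathcal E(v)+\|v\|^2/N\big).
\]
The logarithm can be omitted if $d\ge3$.
\end{lemma}

\begin{proof}
Let $u=v\circ\pi$. The Laplacian of a grid cube of side $\ell$ has spectral gap $4\sin^2(\pi/2\ell)\ge4/\ell^2$. For a cube $\hat Q$ of side $2^{j+1}$, summing over its children gives
\[
 \sum_{Q}|\bar v_Q-\bar v_{\hat Q}|^2
 \le2^{-jd}\|u-\bar v_{\hat Q}\|_{\hat Q}^2
 \le2^{j(2-d)}\mathcal E_{\hat Q}(u).
\]
Here $\mathcal E_{\hat Q}$ is the sum of squared jumps over grid edges in $\hat Q$.

By regularity each face serves $O(1)$ grid edges, so the squared jumps of $u$ on $\Gamma$ total at most $C\mathcal E(v)$. Now sum over $\hat Q$ and $j<L$. The whole boxes contribute at most $2^{-dL}\|u\|^2\le C\|v\|^2/N$.
\end{proof}

We make the following assumptions. The mesh is as above, and $V_i$, $a_e$ and $\nu_e$ lie in a fixed compact subinterval of $(0,\infty)$. All states lie in a fixed compact convex set on which $f$ is $C^2$. There is a $C^3$ entropy with positive definite Hessian $H(U)$ that symmetrizes $B(U,n)=\partial(f\cdot n)/\partial U$; that is, $HB$ is symmetric~\cite{Tadmor}. At a wall, $P_e$ is a symmetric orthogonal matrix that preserves the entropy, and
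\begin{equation}\label{eq:wall}
 f(P_eU)\cdot n_e=-P_ef(U)\cdot n_e .
\end{equation}
These conditions hold for the Euler equations of an ideal gas with density and pressure bounded away from zero.

Store a reference field $\bar U$, for example the field at an earlier time. Let $\delta$ be its largest jump $|\bar U_i-\bar U_e|$ over interior and wall faces, and let $\beta=\max_i|U_i-\bar U_i|$. With $T(U)=H(U)^{1/2}$ and the block diagonal matrix $T$ with blocks $T_i=T(\bar U_i)$, scale Eq.~(\ref{eq:step}) as
\[
 A=\frac{T(\tau V+\mathcal J)T^{-1}}{C_A},\quad x=T\Delta U,\quad b=-\frac{TR}{C_A}.
\]
The constant $C_A$ normalizes the block encoding. The scaling acts on each cell separately, as the block Jacobi preconditioner of Ref.~\cite{Chen} does. It changes the readout precision only by a constant factor.

\begin{theorem}\label{thm:fv}
Under these assumptions there is a constant $C_1$ such that
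\begin{align*}
 \mu(A)&\le C(1+\gamma\kappa)\log N,\\
 \gamma&=\max\{0,\;C_1(\delta+\beta^2)+N^{-1}-\tau\}.
\end{align*}
In particular, suppose $\delta+\beta^2\le\Lambda h$ and $N^{-1}\le h$. Then $\mu(A)=O(\log N)$ whenever $\Delta t\le1/(C_1\Lambda+1)$. For the steady iteration, $\mu(A)=O((1+h\kappa)\log N)$ at fixed $\Lambda$.
\end{theorem}

\begin{proof}
For any field $w$, let $w_e$ be $w_j$ at an interior face shared with cell $j$, zero at the far field, and $P_ew_i$ at a wall. Put $\mathcal D(w)=\sum_e|w_i-w_e|^2\ge\mathcal E(w)$, counting each face once. Let $v=T^{-1}w$.

First consider the Jacobian $\bar{\mathcal J}$ at $\bar U$, with the same $\nu_e$. Since $\sum_{e\subset\partial\Omega_i}a_en_e=0$,
\[
 (\bar{\mathcal J}v)_i=\sum_{e\subset\partial\Omega_i}\frac{a_e}{2}\big[B(\bar U_e,n_e)v_e+\nu_e(v_i-v_e)\big].
\]
The matrix $\hat B(U,n)=T(U)B(U,n)T(U)^{-1}$ is symmetric. At interior and wall faces put
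\[
 \hat B_e=\tfrac12\big[\hat B(\bar U_i,n_e)+\hat B(\bar U_e,n_e)\big].
\]
At these faces $w_e=T(\bar U_e)v_e$; at a wall this follows from $T(P_eU)=P_eT(U)P_e$. Also $T_i=T(\bar U_e)+O(\delta)$. Thus, up to an operator of norm $O(\delta)$,
\begin{equation}\label{eq:model}
 (T\bar{\mathcal J}T^{-1}w)_i=\sum_{e\subset\partial\Omega_i}\frac{a_e}{2}\big[\hat B_ew_e+\nu_e(w_i-w_e)\big],
\end{equation}
where the first term is absent at the far field.

The first terms form a skew-symmetric operator. At an interior face, $\hat B_e$ is symmetric and changes sign when seen from the other cell. At a wall, Eq.~(\ref{eq:wall}) gives $\hat B_eP_e=\frac12(\hat BP_e-P_e\hat B)$ with $\hat B=\hat B(\bar U_i,n_e)$, and this matrix is skew-symmetric. The second terms have quadratic form at least $\mathcal D(w)/C$. At walls this uses $w_i\cdot(w_i-P_ew_i)=\frac12|w_i-P_ew_i|^2$. Therefore
\begin{equation}\label{eq:g1}
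 w^TT\bar{\mathcal J}T^{-1}w\ge\mathcal D(w)/C-C\delta\|w\|^2 .
\end{equation}

Next, $((\mathcal J-\bar{\mathcal J})v)_i=\sum_ea_e\phi_{i,e}$, where $\phi_{i,e}$ is the difference of the two linearized fluxes. It satisfies $|\phi_{i,e}|\le C\beta(|w_i|+|w_e|)$. It changes sign across an interior face, and $P_e\phi_{i,e}=-\phi_{i,e}$ at a wall.

Group the terms of $w^TT(\mathcal J-\bar{\mathcal J})v$ by faces. An interior face contributes $a_e(T_iw_i-T(\bar U_e)w_e)\cdot\phi_{i,e}$, and a wall contributes half of this expression. A far-field face contributes $a_eT_iw_i\cdot\phi_{i,e}$. In each case the vector multiplying $\phi_{i,e}$ has length at most $C(|w_i-w_e|+\delta|w_i|)$. By Cauchy--Schwarz, the total is at most
\[
 C\beta\big(\sqrt{\mathcal D(w)}+\delta\|w\|\big)\|w\|
\]
in modulus. By Young's inequality, this is at most half the dissipation term in Eq.~(\ref{eq:g1}) plus $C(\beta^2+\delta)\|w\|^2$.

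Adding the time term and using $w^TAw\le\|w\|\|Aw\|$, we obtain
\begin{equation}\label{eq:garding}
 \mathcal E(w)+\|w\|^2/N\le C\|w\|\|Aw\|+\gamma\|w\|^2 .
\end{equation}
Now use $\|w\|\le\kappa\|Aw\|$ and Lemma~\ref{lem:poin}. The bound on $\Delta t$ gives $\gamma=0$, and in the steady case $\gamma=O(h)$.
\end{proof}

The bound applies equally to any other scheme that satisfies Eq.~(\ref{eq:garding}). The hypothesis allows a Lipschitz field plus an arbitrary perturbation of amplitude $O(\sqrt h)$, such as readout noise or a weak shock. It can also be monitored. A tree of maxima keeps $\beta$ current at cost $\Ot(1)$ per changed cell, and $\tau$ can then be chosen to make $\gamma=0$.

In the same regime $\kappa$ is large. Take $\beta=0$, $\delta=O(h)$ and a fixed $\Delta t$. Let $w$ sample a fixed nonzero smooth function supported inside the domain. Then $w_e=w_i+O(h)$ and $\hat B_e=\hat B(\bar U_i,n_e)+O(h)$. Equation~(\ref{eq:model}) and $\sum_ea_en_e=0$ give $\|Aw\|=O(h)\|w\|$, so $\kappa=\Omega(N^{1/d})$. If $x=w$, Markov's inequality puts most of the weight of $x$ on singular values $O(h)$. The effective condition number of Ref.~\cite{DLS} is then also $\Omega(N^{1/d})$.

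\section{Readout for General Jacobians}\label{sec:rows}

Without dissipation, or in the presence of strong shocks, the slow modes may be rough and $\mu$ may be comparable to $\kappa$. The decomposition~(\ref{eq:ladder}) still gives an improvement when these modes are few or spread over many cells.

Let $r_i\ge1$ be the norm of row $i$ of $A^{-1}$. Let $F_m^2$ be the sum of the $\min\{m,n\}$ largest values of $r_i^2$. Then $F_m^2\le(m/k)F_k^2$ for $m\ge k$. The $r_i^2$ are the diagonal entries of $A^{-1}A^{-T}$, so Ky Fan's maximum principle gives $F_k\le S_k$.

\begin{theorem}\label{thm:rows}
Let $k=\lceil\epsilon^{-2}\rceil$. Given $F\ge F_k$, an $\epsilon$-readout can be computed with $\Ot(F/\epsilon)$ calls. The running time has the same bound if quantum registers can also be addressed in superposition at cost $\Ot(1)$.
\end{theorem}

The extra memory operation is the indexed swap of Ref.~\cite{ACGN}; Theorem~\ref{thm:main} does not use it. Taking $F=S_k$ gives Eq.~(\ref{eq:second}). Taking $F=\sqrt k\max_ir_i$ replaces $\kappa$ by the largest row norm of $A^{-1}$.

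\subsection{Estimating bilinear forms}

The cost in the next lemma is a product of primal and adjoint solution norms. It is analogous to the product of witness sizes for span programs~\cite{IJ}.

\begin{lemma}\label{lem:form}
Let $M$ be accessible and invertible. Let $a$ and $a'$ be real vectors with known norms and preparation circuits. Given $X\ge\|M^{-1}a'\|$ and $Z\ge\|M^{-T}a\|$, a unitary circuit estimates $a^TM^{-1}a'$ within $\eta$ with $\Ot(1+XZ/\eta)$ uses of these circuits.
\end{lemma}

\begin{proof}
Assume $\eta<XZ$, since otherwise $O(1)$ is a bound on $XZ/\eta$ and we may decrease $\eta$ to $XZ/2$. Scale so that $\|M\|\le1$. Form Eq.~(\ref{eq:ladder}) for the system with matrix $M$ and right-hand side $a'$. Put $z_j=K_{\lambda_j}^{-T}(a,0)$. By monotonicity, $\|z_j\|\le Z$ and $\|y_{j-1}\|\le X$. We have
\[
 a^TM^{-1}a'=\sum_{j=0}^J\lambda_jz_j^Ty_{j-1}+\lambda_Jz_J^Ty_* .
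\]
Take the least $J$ with $\lambda_JXZ\le\eta/2$, and drop the last term.

Lemma~\ref{lem:solve} encodes $z_j/(4Z)$ and $y_{j-1}/(4X)$ at cost $\Ot(1/\lambda_j)$. Estimating term $j$ within $\eta/[2(J+1)]$ takes $\Ot(1+\lambda_jXZ/\eta)$ uses of these encodings. Summing the products gives the claim. No intermediate measurement is needed.
\end{proof}

To prove Theorem~\ref{thm:rows}, take the least $J$ with $\lambda_J\le\epsilon/(2F)$ and put $M=K_{\lambda_J}$. For $i\le n$, monotonicity gives $\|M^{-T}e_i\|\le r_i\le F$. Equation~(\ref{eq:ladder}) then gives $\|x-x_J\|_\infty\le\epsilon\|x\|/2$.

Find $\rho$ as in stage 1, at cost $\Ot(F/\epsilon)$, and put $y=y_J/\rho$. In the rest of this section, subscripts on $y$ denote its coordinates. We have $\|y\|\le1$ and $\rho\le4\|x\|$, so it suffices to estimate the first $n$ coordinates of $y$ within $\epsilon/8$.

Let $u=M'^{-1}c'$ be either $y$, with $M'=M$, or a known unit vector, with $M'=I$. Let $D$ be an accessible diagonal matrix with $\|D\|\le1$, and let $\zeta\ge\max\{1,\|M^{-T}Du\|\}$. Define
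\[
 \mathcal N=\begin{pmatrix}M&0\\-D/\zeta&M'^T\end{pmatrix}.
\]
Direct substitution gives
\begin{align*}
 \mathcal N^{-1}(c/\rho,0)&=(y,\;M'^{-T}Dy/\zeta),\\
 \mathcal N^{-T}(0,c')&=(M^{-T}Du/\zeta,\;u).
\end{align*}
For both choices of $u$, these vectors have norm at most $\sqrt2$. The associated bilinear form equals $u^TDy/\zeta$. Lemma~\ref{lem:form} therefore estimates $u^TDy$ within $\eta\le1$ using $\Ot(\zeta/\eta)$ calls.

Now take a set $\mathcal I\subset\{1,\dots,n\}$, a map $\varphi:\mathcal I\to\{1,\dots,m\}$, and pairwise independent uniform signs $\xi_i$. For a grid point $w$ as in Sec.~\ref{sec:tools}, set $D_{ii}=\xi_iw_{\varphi(i)}$ on $\mathcal I$, and zero elsewhere. Then $u^TDy=g\cdot w$, where
\begin{equation}\label{eq:buckets}
 g_l=\sum_{i\in\mathcal I:\,\varphi(i)=l}\xi_iu_iy_i .
\end{equation}
Averaging over the signs removes the cross terms, so
\[
 \mathbb E_{\xi,w}\|M^{-T}Du\|^2\le\Sigma:=\sum_{i\in\mathcal I}u_i^2r_i^2 .
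\]
Apply Markov's inequality to $\xi$ and then to $w$. Except for a fraction $1/(100\log_2 2n)$ of the sign choices, a value $\zeta=\Ot(1+\sqrt\Sigma)$ is valid for all but a small constant fraction of the points $w$. Gradient estimation then gives all the $g_l$ within $\eta$ using
\begin{equation}\label{eq:gradcost}
 \Ot\big((1+\sqrt\Sigma)/\eta\big)
\end{equation}
calls. If $\varphi$ is injective, we take all signs equal to one, since averaging over $w$ already removes the cross terms.

\subsection{Locating and reading the large entries}

We build a set $\mathcal B$ that contains every $i\le n$ with $|y_i|>\epsilon/8$. If $k\ge n$, take all indices. Otherwise $F\ge1/\epsilon$. In that case we start from the empty set and run one round for each $t=1,\frac12,\frac14,\dots$ with $t>\epsilon/8$. The rounds combine the signed hashing of CountSketch~\cite{CCF} with gradient estimation of probabilities~\cite{vA}.

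At the start of round $t$, all $i\le n$ outside $\mathcal B$ satisfy $|y_i|\le t$. The weights $y_i^2/t^2$ are at most one, and their sum is at most $t^{-2}\le64k$. Hence
\[
 \sum_{i\le n,\,i\notin\mathcal B}y_i^2r_i^2\le t^2F_{64k}^2\le64t^2F^2 .
\]

Choose a pairwise independent hash $\varphi$ into $m=256/t^2$ buckets. For each bit position, let $\mathcal I$ consist of the indices outside $\mathcal B$ that have a one in that position. Estimate the sums~(\ref{eq:buckets}) with $u=y$ and $\eta=t^2/32$. By Eq.~(\ref{eq:gradcost}), this costs $\Ot((1+tF)/t^2)=\Ot(F/\epsilon)$ calls.

Suppose $i\notin\mathcal B$ and $|y_i|>t/2$. With probability at least $7/8$, the other coordinates in its bucket have total squared weight at most $t^2/32$. If this holds and the estimates succeed, the estimate for its bucket exceeds $3t^2/16$ in modulus at the one-bits of $i$. At the zero-bits it is at most $t^2/16$. Comparison with $t^2/8$ therefore recovers $i$, with probability at least $3/4$ overall.

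Add to $\mathcal B$ the index decoded from each bucket, if it is valid, and repeat $\Ot(1)$ times. With high probability, all remaining indices then satisfy $|y_i|\le t/2$. After the last round, $\mathcal B$ has the required property and $|\mathcal B|=\Ot(k)$.

Finally take $\mathcal I=\mathcal B$, an injective $\varphi$, and $u$ uniform on $\mathcal B$. The sums~(\ref{eq:buckets}) are now $y_i/\sqrt{|\mathcal B|}$, and $\Sigma\le F_{|\mathcal B|}^2/|\mathcal B|$. With $\eta=\epsilon/(8\sqrt{|\mathcal B|})$, Eq.~(\ref{eq:gradcost}) gives the cost
\[
 \Ot\big((\sqrt{|\mathcal B|}+F_{|\mathcal B|})/\epsilon\big)=\Ot(F/\epsilon).
\]
Multiplying the estimates of $y_i$ by $\rho$ gives the readout.

Each use of $D$ needs $O(1)$ indexed swaps to fetch $w_{\varphi(i)}$. The other gates and the classical decoding take time $\Ot(F/\epsilon)$, since $m=\Ot(\min\{k,n\})$. This proves Theorem~\ref{thm:rows}.

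\section{Run Time Analysis}

\paragraph{Initialization cost.}
Given the mesh and its chart, the layout is filled in time $\Ot(N)$. This is done once for the whole calculation.

\paragraph{Evolution cost.}
We now finish the proof of Theorem~\ref{thm:main}. Stage 1 costs $\Ot(1/\lambda_J)=\Ot(\mu/\epsilon^2)$. In stage 2, Lemmas~\ref{lem:solve} and \ref{lem:amp} encode $G_jy_{j-1}/(C\rho)$ in time $\Ot(1/\lambda_j)$. Lemma~\ref{lem:tomo} needs $\Ot(1+\theta_j^2/\epsilon^2)$ samples. Since $\theta_j^2\le\mu\lambda_j$, the total time is
\begin{equation}
 \sum_{j=0}^J\Ot\!\left(\frac1{\lambda_j}+\frac{\theta_j^2}{\lambda_j\epsilon^2}\right)=\Ot\!\left(\frac{\mu}{\epsilon^2}\right).
\end{equation}
Since $\theta_j\le1$, the list $\tilde z$ has $\Ot(\epsilon^{-2})$ entries. Stage 3 therefore takes time $\Ot(\epsilon^{-2})$.

For correctness, Eq.~(\ref{eq:uerr}) and the threshold give
\[
 \|\tilde x-x_J\|_\infty\le3\epsilon\rho/32\le3\epsilon\|x\|/8 .
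\]
Equations~(\ref{eq:recon}) and (\ref{eq:split}), with Lemma~\ref{lem:amp}, give
\[
 \|x-x_J\|_\infty\le\alpha(L+1)\theta_J\|x\|\le\epsilon\|x\|/32 .
\]
The sum of these errors is below $\epsilon\|x\|$, which proves Theorem~\ref{thm:main}.

\paragraph{Optimality.}
For any $A$, choose $b$ so that $x$ has $\min\{n,\lfloor(2\epsilon)^{-2}\rfloor\}$ equal nonzero entries. Every readout must list all of them. When $\mu$ is polylogarithmic and $\epsilon^{-2}\le n$, Theorem~\ref{thm:main} is thus optimal up to logarithms. For general spectra we have the following bound.

\begin{theorem}\label{thm:lower}
Fix $0<\sigma_1\le\dots\le\sigma_n\le1/2$ and $\epsilon\le1/100$. Consider an algorithm that accesses $A$ only through a block encoding. Suppose that it returns an $\epsilon$-readout with probability at least $2/3$ whenever the $i$th singular value of $A$ lies in $[\sigma_i/2,\sigma_i]$ for all $i$. Then it makes $\Omega(S_k/\epsilon)$ calls, where $k=\lceil\epsilon^{-2}\rceil$.
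\end{theorem}

\begin{proof}
We use an adversary argument~\cite{Ambainis}. Let $m=\min\{n,\lfloor(20\epsilon)^{-2}\rfloor\}$, so that $S_m=\Omega(S_k)$. For $i\le m$ and a hidden string $z\in\{0,1\}^m$, put
\[
 v_i=\frac1{2\sigma_iS_m}+10\epsilon,\qquad A_{ii}=\frac{\sigma_iv_i}{v_i+5\epsilon z_i},
\]
and $b_i=\sigma_iv_i$. For $i>m$ put $A_{ii}=\sigma_i$ and $b_i=0$. The diagonal matrix $A$ satisfies the promise. Its solution is $x_i=v_i+5\epsilon z_i$ for $i\le m$, and $\|x\|\le5/4$. A readout therefore determines $z$.

Block-encode $A$ by a direct sum of $2\times2$ reflections with first column $(A_{ii},\sqrt{1-A_{ii}^2})$. Flipping $z_i$ changes $A_{ii}$ by at most $\omega_i=10\epsilon\sigma_i^2S_m$. It changes only block $i$ of the oracle, and by at most $2\omega_i$ in norm.

Let $\psi_z$ be the state of the algorithm, with measurements deferred, and define
\[
 \Phi=2^{-m}\sum_{z}\sum_{i\le m}\omega_i^{-1}|\langle\psi_z|\psi_{z\oplus e_i}\rangle| .
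\]
Initially $\Phi=\sum_i\omega_i^{-1}=S_m/(10\epsilon)$. At the end every overlap is at most $2\sqrt2/3$.

Let $\Pi_i$ project onto queries of block $i$. One call changes an overlap by at most $2\omega_i\|\Pi_i\psi_z\|\|\Pi_i\psi_{z\oplus e_i}\|$. Since $\sum_i\|\Pi_i\psi_z\|^2\le1$, it changes $\Phi$ by at most two. The bound follows.
\end{proof}

On this class $F_k\le2S_k$, so Theorems~\ref{thm:rows} and \ref{thm:lower} match up to logarithms. Taking all $\sigma_i=2/\mu$, with $\mu\ge4$ and $n\ge k$, shows that the linear dependence on $\mu$ in Theorem~\ref{thm:main} is also necessary under block-encoding access.

\paragraph{Comparison with classical algorithms.}
Geometric locality limits quantum speedups on meshes of fixed dimension~\cite{SF}, and we do not claim an exponential one. There is, however, a polynomial separation from classical algorithms that use the same memory layout.

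Let $\ell$ be a large power of $2^d$. Take a periodic grid with $N=\ell^{d+4}$ cells, divided into $\ell^4$ cubes of side $\ell$. Before constant rescaling, let $A=\ell^{-2}I+\mathcal L$, where $\mathcal L$ is the graph Laplacian. This is an implicit diffusion step, and Lemma~\ref{lem:poin} gives $\mu(A)=O(\log N)$.

Let $b=b_0+b_1$, where $b_0$ is the $\pm1$ checkerboard. Either $b_1=0$, or $b_1$ equals $1-b_0$ on one marked cube and vanishes elsewhere. The checkerboard is an eigenvector of $\mathcal L$ with eigenvalue $4d$, so $\|A^{-1}b_0\|_\infty\le1$. Also $\|x\|\le\sqrt N+\ell^2\|b_1\|\le3\sqrt N$.

If a cube is marked, let $\phi$ equal one on it and decrease linearly to zero over distance $\ell$. Then $\|b_1\|_1=b_1^T\phi=\ell^d$ and $\phi^TA\phi=O(\ell^{d-2})$. By Cauchy--Schwarz,
\[
 \ell^d\|A^{-1}b_1\|_\infty\ge b_1^TA^{-1}b_1\ge\frac{(b_1^T\phi)^2}{\phi^TA\phi}=\Omega(\ell^{d+2}).
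\]
A readout with $\epsilon=\ell^{-d/2}/C$ thus decides whether a cube is marked.

All $b_i^2$ equal one, so the internal nodes of the sum tree reveal nothing. Every other word depends on at most one cube. A randomized classical algorithm must therefore solve unstructured search, which takes $\Omega(\ell^4)=\Omega(\epsilon^{-8/d})$ reads. This is $\Omega(\epsilon^{-4})$ in two dimensions and $\Omega(\epsilon^{-8/3})$ in three, against our $\Ot(\epsilon^{-2})$. The bound concerns this layout and does not cover other classical preprocessing.

\section{Error Analysis}

An $\ell_\infty$ guarantee alone does not imply convergence of the flow iteration. If $x$ is spread evenly and $\epsilon\ge n^{-1/2}$, the zero vector is a valid readout. This holds for the algorithm of Ref.~\cite{Chen} as well as ours. We obtain a Euclidean guarantee by adding iterative hard thresholding~\cite{BD}. Let $\mathrm{tail}_m(x)$ be the norm of $x$ after its $m$ largest entries in modulus are removed.

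\begin{corollary}
Let $\mu$ be as in Theorem~\ref{thm:main}, $1\le m\le n$ and $0<\eta<1$. In time $\Ot(\mu m)$, with polylogarithmic dependence on $1/\eta$, one can find an $m$-sparse $\tilde x$ such that
\[
 \|\tilde x-x\|\le2\,\mathrm{tail}_m(x)+\eta\|x\| .
\]
\end{corollary}

\begin{proof}
Start with $z=0$. If $z$ is $m$-sparse, $b-Az$ differs from $b$ in $O(m)$ entries, so its sum tree is available in time $\Ot(m)$. Stop if this residual vanishes. Otherwise apply Theorem~\ref{thm:main} to it with $\epsilon=1/(6\sqrt m)$, and add the result to $z$. This gives $z'$ with $\|z'-x\|_\infty\le t:=\epsilon\|z-x\|$. Let $z''$ retain the $m$ largest entries of $z'$.

The error on the retained indices is at most $t\sqrt m$. Pair each discarded index $i$ among the top $m$ of $x$ with a distinct retained index $j$ outside the top $m$. Then $|x_i|\le|x_j|+2t$. Hence the discarded part of $x$ has norm at most $\mathrm{tail}_m(x)+2t\sqrt m$. It follows that
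\[
 \|z''-x\|\le\mathrm{tail}_m(x)+\tfrac12\|z-x\| .
\]
Replace $z$ by $z''$ and repeat $\lceil\log_2(1/\eta)\rceil$ times.
\end{proof}

Suppose the exact step reduces the distance to a steady state by a factor $\vartheta<1$ in the scaled norm. Then $\|x\|$ is at most $1+\vartheta$ times the current distance. An update with relative Euclidean error $\omega$ therefore reduces the distance by a factor at most $\vartheta+\omega(1+\vartheta)$, which is below one for small $\omega$.

In the regime $\gamma=0$ of Theorem~\ref{thm:fv}, such a step costs $\Ot(m)$ whenever $\mathrm{tail}_m(x)\le\omega\|x\|/4$. It is sublinear for updates concentrated on a small part of the mesh. Taking $m=n$ covers every update in time $\Ot(N)$.

\section{Conclusion}

This paper reduced the time of a quantum finite volume step with classical input and output from $\Ot(\kappa/\epsilon^2)$ to $\Ot(\mu/\epsilon^2)$, with $\mu\le\kappa$. For the Rusanov scheme near Lipschitz flows, and time steps up to a mesh-independent constant, the cost is $\Ot(1/\epsilon^2)$ and matches the output size. For arbitrary matrices we determined the block-encoding query complexity of the readout, $\widetilde\Theta(S_k/\epsilon)$, for every singular value profile.

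The time bounds are asymptotic and assume QRAM; no numerical simulation was performed. Theorem~\ref{thm:fv} gives no gain across strong shocks, where only the general bounds apply. It remains open whether a readout adapted to the shock surface can reach the output size in that case.

\begin{thebibliography}{99}
\bibitem{HHL} A. W. Harrow, A. Hassidim, and S. Lloyd, Phys. Rev. Lett. \textbf{103}, 150502 (2009).
\bibitem{CKS} A. M. Childs, R. Kothari, and R. D. Somma, SIAM J. Comput. \textbf{46}, 1920 (2017).
\bibitem{Chen} Z.-Y. Chen \emph{et al.}, Quantum finite volume method for computational fluid dynamics with classical input and output, arXiv:2102.03557.
\bibitem{KLP} I. Kerenidis, J. Landman, and A. Prakash, Quantum algorithms for deep convolutional neural networks, ICLR (2020).
\bibitem{Costa} P. C. S. Costa \emph{et al.}, PRX Quantum \textbf{3}, 040303 (2022).
\bibitem{BHK} C. Bravo-Prieto, A. W. Harrow, and R. Kothari, An optimal quantum linear systems algorithm, arXiv:2609.35660.
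\bibitem{ACGN} J. van Apeldoorn, A. Cornelissen, A. Gily\'en, and G. Nannicini, Quantum tomography using state-preparation unitaries, SODA (2023), arXiv:2207.08800.
\bibitem{Harkness} A. Harkness \emph{et al.}, An analysis of iterative refinement for quantum linear system solvers, arXiv:2609.10250.
\bibitem{JLi} J. Li, A new quantum linear system algorithm beyond the condition number and its application to solving multivariate polynomial systems, arXiv:2510.05588.
\bibitem{DLS} A. M. Dalzell, J. Li, and Y. Su, Faster quantum linear system solver beyond the condition number, arXiv:2607.07691.
\bibitem{DP} M. Deiml and D. Peterseim, Quantum realization of the finite element method, arXiv:2403.19512.
\bibitem{XLi} X. Li, Toward efficient end-to-end quantum elliptic PDE solvers: a multilevel correction algorithm for direct observable estimation, arXiv:2606.01270.
\bibitem{LowSu} G. H. Low and Y. Su, Quantum linear system algorithm with optimal queries to initial state preparation, arXiv:2410.18178.
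\bibitem{Giles} M. B. Giles, Oper. Res. \textbf{56}, 607 (2008).
\bibitem{Kato} T. Kato, Math. Ann. \textbf{162}, 258 (1966).
\bibitem{GSLW} A. Gily\'en, Y. Su, G. H. Low, and N. Wiebe, Quantum singular value transformation and beyond, arXiv:1806.01838.
\bibitem{BHMT} G. Brassard, P. H{\o}yer, M. Mosca, and A. Tapp, Contemp. Math. \textbf{305}, 53 (2002).
\bibitem{Jordan} S. P. Jordan, Phys. Rev. Lett. \textbf{95}, 050501 (2005).
\bibitem{GAW} A. Gily\'en, S. Arunachalam, and N. Wiebe, Optimizing quantum optimization algorithms via faster quantum gradient computation, SODA (2019).
\bibitem{GLM} V. Giovannetti, S. Lloyd, and L. Maccone, Phys. Rev. Lett. \textbf{100}, 160501 (2008).
\bibitem{KP} I. Kerenidis and A. Prakash, Quantum recommendation systems, ITCS (2017).
\bibitem{Tadmor} E. Tadmor, Acta Numer. \textbf{12}, 451 (2003).
\bibitem{IJ} T. Ito and S. Jeffery, Approximate span programs, Algorithmica \textbf{81}, 2158 (2019).
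\bibitem{CCF} M. Charikar, K. Chen, and M. Farach-Colton, Theor. Comput. Sci. \textbf{312}, 3 (2004).
\bibitem{vA} J. van Apeldoorn, Quantum probability oracles and multidimensional amplitude estimation, TQC (2021).
\bibitem{Ambainis} A. Ambainis, J. Comput. Syst. Sci. \textbf{64}, 750 (2002).
\bibitem{SF} K. Sakamoto and K. Fujii, On the quantum computational complexity of classical linear dynamics with geometrically local interactions: Dequantization and universality, arXiv:2505.10445.
\bibitem{BD} T. Blumensath and M. E. Davies, Appl. Comput. Harmon. Anal. \textbf{27}, 265 (2009).
\end{thebibliography}

\end{document}
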